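# A short proof of the Dirac approximation for wave packets in bubbly honeycomb crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Fu and Jing proved that subwavelength wave packets at the Dirac point of a high-contrast honeycomb crystal are approximated by solutions of a Dirac system. We give a short, self-contained proof with a smaller error bound. The main device is a Bloch phase that is constant on each bubble, which makes the perturbation in the quasimomentum bounded uniformly in the contrast. Adding one corrector extends the approximation to the longer times on which the envelope travels.

## 1. Setting and results

### The problem

Let $\Lambda$ be the lattice generated by $l_{1}=L(\sqrt3/2,1/2)$ and $l_2=L(\sqrt3/2,-1/2)$. Let $Y$ be the cell spanned by these vectors, $\Lambda^*$ the dual lattice, and $Y^*$ a cell of $\Lambda^*$. Let $R$ be the clockwise rotation by $2\pi/3$, so that $Rl_1=l_2-l_1$ and $Rl_2=-l_1$.

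The *bubbles* are the $\Lambda$-translates of two connected Lipschitz domains $D_1,D_2\subset Y$. They have pairwise disjoint closures and satisfy
$$RD_1=D_1-l_1,\qquad RD_2=D_2-2l_1,\qquad D_2=l_1+l_2-D_1. \tag{1}$$
The additional mirror symmetry assumed in [1] is not needed in our proofs. Put $D=D_1\cup D_2$. Let $\sigma=\delta$ in the bubbles and $\sigma=1$ elsewhere, and set $\mathcal L=-\sigma\nabla\cdot\sigma^{-1}\nabla$. As in [1], the contrast $\delta>0$ is small.

Let $H_\alpha$ be the space of $u\in H^1_{\rm loc}(\mathbb R^2)$ that are $\alpha$-quasiperiodic, meaning $u(y+l)=e^{i\alpha\cdot l}u(y)$ for $l\in\Lambda$. The Dirac point $K$, called $\alpha^*$ in [1], is defined by $K\cdot l_1=4\pi/3$ and $K\cdot l_2=2\pi/3$. Its frequency $\omega=\omega_\delta^*$ is the square root of the lowest $K$-quasiperiodic eigenvalue of $\mathcal L$.

Let $S_j^\alpha\in H_\alpha$ be the unique function that equals $1$ on $D_j$, equals $0$ on $D\setminus D_j$, and is harmonic outside the bubbles. It does not depend on $\delta$. Write $S_j=S_j^K$, and $S_p=p_1S_1+p_2S_2$ for $p\in\mathbb C^2$.

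Given a Schwartz function $F:\mathbb R^2\to\mathbb C^2$, let $w$ be the finite-energy solution of
$$\partial_t^2w=\sigma(x/\varepsilon)\nabla\cdot\big(\sigma(x/\varepsilon)^{-1}\nabla w\big),\qquad w(x,0)=S_{F(x)}(x/\varepsilon),\qquad \partial_tw(x,0)=\frac{i\omega}{\varepsilon}w(x,0).$$
For $d\in\mathbb C$ and a choice of sign, let $V$ solve the Dirac system
$$2i\omega\,\partial_tV=\begin{pmatrix}0&d(\partial_1\pm i\partial_2)\\-\bar d(\partial_1\mp i\partial_2)&0\end{pmatrix}V,\qquad V(\cdot,0)=F. \tag{D$_\pm$}$$
The error to be estimated is
$$r(x,t)=w(x,t)-e^{i\omega t/\varepsilon}S_{V(x,t)}(x/\varepsilon).$$

### Previous results

Let $C_{12}(\alpha)=\int_Y\nabla S_2^\alpha\cdot\overline{\nabla S_1^\alpha}$, and let $c$ be its derivative at $K$ in the first coordinate direction.

**Theorem A** (Ammari–Fu–Jing [1, Theorem 2.1]). *Let $V$ solve $(\mathrm D_+)$ with*
$$d=\frac{ic}{|D_1|}\delta+O(\delta^{3/2}). \tag{2}$$
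*Let $\delta=\varepsilon^\kappa$ with $0<\kappa<2$. For $\nu\in(0,1)$ and integers $N\ge2$,*
$$\|r(\cdot,t)\|_{L^2(\mathbb R^2)}\le C_{F,N}\big(\varepsilon^{\kappa/2}+\varepsilon^{1-\kappa/2}+t\varepsilon^{m_1}+t^2\varepsilon^{m_2}\big),$$
*where*
$$m_1=\min\{N+\nu-1-\kappa,\ \nu-1+\tfrac\kappa2,\ 2\nu-1-\tfrac\kappa2\},$$
$$m_2=\min\{\nu-2+\tfrac{3\kappa}2,\ 2\nu-2+\tfrac\kappa2,\ (1-\nu)N-2\}.$$
*In particular, for $2/3<\kappa<2$ there are $s_1,s_2>0$ such that the error is $O(\varepsilon^{s_2})$ for $0\le t\le\varepsilon^{-s_1}$.*

The only proof I know is the one in [1], which follows the strategy of Fefferman and Weinstein [5]. It uses layer potentials, the conical shape of the bands [2], and expansions of the Bloch modes near $K$ [3]. It splits the error by source term, by band and by distance to $K$. A separate theory of the wave equation outside the bubbles is then used to reach the unweighted $L^2$ norm.

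Dirac approximations for fixed media are proved in [5, 6, 7]. Ammari, Fu and Li [8] recently obtained a bound, explicit in the coefficients, for a different problem: threefold crossings on the square lattice.

### What is new

Throughout, $0<\varepsilon\le1$, $0<\delta\le\delta_0$ and $t\ge0$, where $\delta_0\le1$ depends only on the geometry. No relation between $\varepsilon$ and $\delta$ is assumed.

**Theorem 1.** *Let $V$ solve $(\mathrm D_+)$ or $(\mathrm D_-)$ with $|d|\le C_0\delta$. Then*
$$\|r(\cdot,t)\|_{L^2(\mathbb R^2)}\le C\Big(\sqrt\delta+\frac{\varepsilon}{\sqrt\delta}+t\sqrt\delta\Big)\|F\|_{H^3},$$
*where $C$ depends only on the geometry and on $C_0$.*

**Theorem 1 implies Theorem A.** Indeed, (2) gives $|d|\le C_0\delta$. For $\delta=\varepsilon^\kappa$ the first two terms of the two bounds agree, and $t\varepsilon^{\kappa/2}\le t\varepsilon^{m_1}$ because $m_1<\kappa/2$. The last assertion of Theorem A now holds for every $\kappa\in(0,2)$, with any $s_1\in(0,\kappa/2)$ and $s_2=\min\{\kappa/2-s_1,\,1-\kappa/2\}$.

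Sections 2–4 contain the whole proof of Theorem 1. They use only Poincaré's inequality, Sobolev extension, the min–max principle, the spectral theorem and Parseval's identity. No result of [1, 2, 3] is used, and no Bloch eigenfunction is needed except at $K$.

The envelope moves at speed $O(\sqrt\delta)$. Hence the bounds in Theorems A and 1 are small only while $V$ stays close to $F$, and our proof of Theorem 1 takes advantage of this. The method also captures the motion of the envelope. One corrector, added in Section 5, gains a factor $\varepsilon$ in the growing term.

**Theorem 2.** *There is a coefficient $d$ satisfying (2), given by (11) below, such that the solution $V$ of $(\mathrm D_-)$ gives*
$$\|r(\cdot,t)\|_{L^2(\mathbb R^2)}\le C\Big(\sqrt\delta+\frac{\varepsilon}{\sqrt\delta}+t\,\varepsilon\sqrt\delta\Big)\|F\|_{H^4},$$
*where $C$ depends only on the geometry.*

At $K$ our computation gives $(\mathrm D_-)$, whereas [1] prints $(\mathrm D_+)$. The bounds in Theorems A and 1 do not distinguish the two signs, so Theorem A holds as printed.

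The symmetry argument in Lemma 3 is that of [4], also used in [1, 2]. Variational treatments of low modes at high contrast are well established; see [9, 10]. Quasimodes and correctors are classical tools; compare [6]. Our phase is a continuum form of the tight-binding convention of one phase per site, and is akin to the transfer operators of [11]. The contribution here is to combine this phase with a quasimode estimate in the energy norm.

## 2. The cell problem

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the geometry and, in Section 4, on $C_0$. We write $\|\cdot\|$ for the unweighted norm of $L^2(Y)$. Define
$$a(u,v)=\frac1\delta\int_D\nabla u\cdot\nabla\bar v+\int_{Y\setminus D}\nabla u\cdot\nabla\bar v,\qquad b(u,v)=\int_Du\bar v+\delta\int_{Y\setminus D}u\bar v,$$
and put $\|u\|_a^2=a(u,u)$ and $\|u\|_b^2=b(u,u)$.

In the Hilbert space $(L^2(Y),b)$, the form $a$ on $H_{K+\beta}$ defines the operator $\delta^{-1}\mathcal L$ with $(K+\beta)$-quasiperiodic conditions. It is self-adjoint and nonnegative, with compact resolvent. Let $B_\beta$ be its square root, so that $\|u\|_a=\|B_\beta u\|_b$. The lowest eigenvalue of $B_0$ is $\mu=\omega/\sqrt\delta$.

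Fourier series give $\operatorname{dist}(\alpha,\Lambda^*)\|u\|\le\|\nabla u\|$ on $H_\alpha$. Since $K\notin\Lambda^*$, there is a small $\beta_0>0$ such that
$$\|u\|_b\le\|u\|_{H^1(Y)}\lesssim\|u\|_a\qquad(u\in H_{K+\beta},\ |\beta|\le\beta_0). \tag{3}$$
Thus, near $K$, the energy controls the *unweighted* norm uniformly in $\delta$. We may decrease $\beta_0$ below, always independently of $\delta$.

**Lemma 3.** *We have $\mu\asymp1$. The eigenvalue $\mu^2$ of $B_0^2$ is double, and all other eigenvalues are $\gtrsim1/\delta$. If $P$ is the spectral projection for $\mu^2$ and $\phi_p=PS_p$, then*
$$\|S_p-\phi_p\|_a\lesssim\sqrt\delta\,|p|.$$

*Proof.* Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $B_0^2$. Since $S_p=p_j$ on $D_j$, we have $\|S_p\|_a\lesssim|p|\lesssim\|S_p\|_b$. Min–max and (3) give $\lambda_1\asymp\lambda_2\asymp1$.

If $v\in H_K$ has mean zero on both $D_1$ and $D_2$, then Poincaré's inequality on these domains and (3) give
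$$\|v\|_b^2\lesssim\|\nabla v\|_{L^2(D)}^2+\delta\|v\|^2\lesssim\delta\|v\|_a^2.$$
Such $v$ form a subspace of codimension two, so $\lambda_3\gtrsim1/\delta$.

Let $P$ be the spectral projection for $\{\lambda_1,\lambda_2\}$, and now put $v=S_p-PS_p$. Then $\|v\|_b^2\le\|v\|_a^2/\lambda_3$, and hence $\|v\|_{H^1(D)}\lesssim\sqrt\delta\|v\|_a$. Extend $v|_D$, cut off near $\overline D$, and continue quasiperiodically. This gives $\tilde v\in H_K$ with $\tilde v=v$ on $D$ and $\|\tilde v\|_{H^1(Y)}\lesssim\sqrt\delta\|v\|_a$. Since $S_p$ is harmonic outside the bubbles and constant on each of them,
$$\|v\|_a^2=a(S_p,v)=a(S_p,\tilde v)\lesssim|p|\,\|\nabla\tilde v\|\lesssim\sqrt\delta\,|p|\,\|v\|_a.$$
This is the stated estimate. In particular, $\phi_j=PS_j\ne0$ for small $\delta$.

It remains to show that $\lambda_1=\lambda_2$. Put $Tu=u\circ R$ and $Ju(y)=\overline{u(l_1+l_2-y)}$. By (1), and because $K\cdot Rl\equiv K\cdot l\pmod{2\pi}$ for $l\in\Lambda$, both maps preserve $H_K$ and the two norms. They therefore commute with $B_0$ and $P$. Comparing values on $D$ gives
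$$TS_1=\zeta S_1,\qquad TS_2=\bar\zeta S_2,\qquad JS_1=S_2,\qquad \zeta=e^{2\pi i/3}. \tag{4}$$
The same relations hold for $\phi_1,\phi_2$. So on the two-dimensional space $\operatorname{Ran}P$, the map $T$ has simple eigenvalues with eigenvectors $\phi_1,\phi_2$. These are then eigenvectors of $B_0$, and $J\phi_1=\phi_2$ shows that their eigenvalues agree. ∎

## 3. Plane waves

For $\tau\ge0$ let
$$U_\beta(\tau)=\cos(\tau B_\beta)+i\mu\,\frac{\sin(\tau B_\beta)}{B_\beta}.$$
Then $u=U_\beta(\tau)f$ solves $u''+B_\beta^2u=0$ with $u(0)=f$ and $u'(0)=i\mu f$. The next lemma says that data close to an approximate eigenfunction evolve approximately by a phase.

**Lemma 4.** *Let $|\beta|\le\beta_0$, $\gamma\ge0$ and $f,q\in H_{K+\beta}$. Suppose that $|a(q,v)-\gamma^2b(q,v)|\le\rho\|v\|_a$ for all $v\in H_{K+\beta}$. Then*
$$\|U_\beta(\tau)f-e^{i\gamma\tau}f\|\lesssim\|f-q\|_a+|\gamma-\mu|\,\|q\|_b+(1+\gamma\tau)\rho.$$

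*Proof.* Write $B=B_\beta$. By (3), it suffices to bound the left side in $\|\cdot\|_a$. Also $B\gtrsim1$, so $U_\beta(\tau)$ is uniformly bounded in that norm. We may therefore assume $f=q$.

Since $a(q,v)-\gamma^2b(q,v)=b\big((B-\gamma^2B^{-1})q,Bv\big)$ and $B$ is onto,
$$\|(B-\gamma)q\|_b\le\|(1+\gamma B^{-1})(B-\gamma)q\|_b\le\rho.$$
For $s>0$ we have
$$s\Big|\cos\tau s+i\mu\frac{\sin\tau s}{s}-e^{i\gamma\tau}\Big|\le|\mu-s|+s\,|e^{is\tau}-e^{i\gamma\tau}|\le|\mu-\gamma|+(3+\gamma\tau)|s-\gamma|.$$
The last step uses $s\le|s-\gamma|+\gamma$ and $|e^{is\tau}-e^{i\gamma\tau}|\le\min\{2,\tau|s-\gamma|\}$. The spectral theorem now gives
$$\|(U_\beta(\tau)-e^{i\gamma\tau})q\|_a\le|\mu-\gamma|\,\|q\|_b+(3+\gamma\tau)\rho.\qquad∎$$

### A phase that is constant on the bubbles

The obvious choice $q=e^{i\beta\cdot y}\phi_p$ loses a factor $\delta^{-1/2}$ in $\rho$, because the phase varies inside the bubbles. To avoid this, take a real $\eta\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $D$ and to $0$ on all other bubbles. Put
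$$\theta(y)=y-\sum_{l\in\Lambda}\eta(y-l)\,(y-l),\qquad E=e^{i\beta\cdot\theta},\qquad g=\nabla(\beta\cdot\theta).$$
Then $\theta(y)-y$ is periodic and $\theta=0$ on $D$. Multiplication by $E$ maps $H_K$ onto $H_{K+\beta}$ and preserves $b$. Since $g=0$ on $D$,
$$a(Eu,Ev)=a(u,v)+a_1(u,v)+a_2(u,v), \tag{5}$$
where
$$a_1(u,v)=-i\int_Yg\cdot(\bar v\nabla u-u\nabla\bar v),\qquad a_2(u,v)=\int_Y|g|^2u\bar v.$$
**Neither form contains $\delta$.** By (3),
$$|a_k(u,v)|\lesssim|\beta|^k\|u\|_a\|v\|_a\qquad(u,v\in H_K,\ k=1,2). \tag{6}$$
In particular, $\|Ev\|_a\asymp\|v\|_a$ for $|\beta|\le\beta_0$.

**Proposition 5.** *For all $\beta\in\mathbb R^2$ and $p\in\mathbb C^2$, the function $f=e^{i\beta\cdot y}S_p$ satisfies*
$$\|U_\beta(\tau)f-e^{i\mu\tau}f\|\lesssim\Big(\sqrt\delta+\frac{|\beta|}{\sqrt\delta}+|\beta|\tau\Big)|p|.$$

*Proof.* Let $|p|=1$, and suppose first that $|\beta|\le\beta_0$. Since $e^{i\beta\cdot y}-E=O(|\beta|)$ in $C^1(\overline Y)$, Lemma 3 gives
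$$\|f-E\phi_p\|_a\le\|(e^{i\beta\cdot y}-E)S_p\|_a+\|E(S_p-\phi_p)\|_a\lesssim\frac{|\beta|}{\sqrt\delta}+\sqrt\delta. \tag{7}$$
By (5), (6) and the eigenvalue equation for $\phi_p$, every $v\in H_K$ satisfies
$$(a-\mu^2b)(E\phi_p,Ev)=(a_1+a_2)(\phi_p,v)=O(|\beta|)\,\|Ev\|_a.$$
Apply Lemma 4 with $q=E\phi_p$, $\gamma=\mu$ and $\rho\lesssim|\beta|$.

For $|\beta|>\beta_0$ a crude bound suffices. The definition of $u=U_\beta(\tau)f$ gives $\|u\|_b\le(1+\mu\tau)\|f\|_b$ and $\|u\|_a\le\|f\|_a+\mu\|f\|_b$. Poincaré's inequality on $Y$, in the form $\|u\|\lesssim\|u\|_{L^2(D)}+\|\nabla u\|$, then yields
$$\|U_\beta(\tau)f\|+\|f\|\lesssim1+\tau+\frac{|\beta|}{\sqrt\delta}. \tag{8}$$
This implies the claim because $|\beta|\gtrsim1$. ∎

## 4. Superposition and proof of Theorem 1

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Lemma 6.** *Let $(f_\xi)_{\xi\in\mathbb R^2}$ be a measurable family in which $f_\xi$ is $(K+\varepsilon\xi)$-quasiperiodic. If the right side below is finite, then $f=\int f_\xi\,d\xi$ satisfies*
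$$\|f(\cdot/\varepsilon)\|_{L^2(\mathbb R^2)}^2\lesssim\int_{\mathbb R^2}\langle\xi\rangle^4\|f_\xi\|^2\,d\xi.$$

*Proof.* Put $Q=\varepsilon^{-1}Y^*$ and $G_\xi=\sum_{k\in\Lambda^*}f_{\xi+k/\varepsilon}$. For $y\in Y$ and $l\in\Lambda$,
$$f(y+l)=e^{iK\cdot l}\int_Qe^{i\varepsilon\xi\cdot l}G_\xi(y)\,d\xi.$$
Parseval's identity on $Q$, integrated over $y\in Y$, gives $\varepsilon^2\|f\|_{L^2(\mathbb R^2)}^2=|Y^*|\int_Q\|G_\xi\|^2d\xi$. Since $\varepsilon\le1$, we have $\sum_k\langle\xi+k/\varepsilon\rangle^{-4}\lesssim1$. By Cauchy–Schwarz,
$$\|G_\xi\|^2\lesssim\sum_k\langle\xi+k/\varepsilon\rangle^4\|f_{\xi+k/\varepsilon}\|^2.$$
Integrate over $Q$. ∎

*Proof of Theorem 1.* Write $F(x)=\int e^{i\xi\cdot x}\hat F(\xi)\,d\xi$, and set $y=x/\varepsilon$ and $\tau=\sqrt\delta\,t/\varepsilon$. In these variables $\partial_\tau^2w+\delta^{-1}\mathcal Lw=0$, and $\partial_\tau w=i\mu w$ at $\tau=0$. By linearity,
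$$w=\int U_{\varepsilon\xi}(\tau)\big[e^{i\varepsilon\xi\cdot y}S_{\hat F(\xi)}\big]\,d\xi.$$
Indeed, the integral is a weak solution with the right data. It has finite energy by Lemma 6, applied to the integrand and its first derivatives. Hence $r(\varepsilon y,t)=\int r_\xi(y)\,d\xi$, where
$$r_\xi=U_{\varepsilon\xi}(\tau)\big[e^{i\varepsilon\xi\cdot y}S_{\hat F(\xi)}\big]-e^{i\mu\tau}e^{i\varepsilon\xi\cdot y}S_{\hat V(\xi,t)}. \tag{9}$$

The matrix in $(\mathrm D_\pm)$ has a Hermitian symbol of norm $|d||\xi|$, and $\omega\asymp\sqrt\delta$ by Lemma 3. Therefore
$$|\hat V(\xi,t)-\hat F(\xi)|\le\frac{t|d||\xi|}{2\omega}|\hat F(\xi)|\lesssim t\sqrt\delta\,|\xi|\,|\hat F(\xi)|.$$
Combine this with Proposition 5 for $\beta=\varepsilon\xi$, noting that $|\beta|\tau=t\sqrt\delta\,|\xi|$. We obtain
$$\|r_\xi\|\lesssim\Big(\sqrt\delta+\frac\varepsilon{\sqrt\delta}+t\sqrt\delta\Big)\langle\xi\rangle|\hat F(\xi)|.$$
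Lemma 6 completes the proof of Theorem 1, and hence of Theorem A. ∎

## 5. Longer times: proof of Theorem 2

This section is not needed for Theorem A.

By (4), $\phi_1$ and $\phi_2$ are $b$-orthogonal and have the same norm. Put $n=\|\phi_j\|_b^2$. Lemma 3 gives $n=|D_1|+O(\sqrt\delta)$. The matrix
$$M_{jk}(\beta)=a_1(\phi_k,\phi_j)/n$$
is Hermitian, linear in $\beta$, and $O(|\beta|)$ by (6).

**Step 1: the corrector.** Let $|\beta|\le\beta_0$, and let $p$ be a unit eigenvector of $M(\beta)$ with eigenvalue $m$. The functional $v\mapsto(a_1-mb)(\phi_p,v)$ vanishes on $\operatorname{Ran}P$ and is $O(|\beta|)\|v\|_a$. On $H_K\cap\ker P$ we have $a-\mu^2b\ge a/2$, by Lemma 3. The Lax–Milgram lemma gives $\chi\in H_K\cap\ker P$ with $\|\chi\|_a\lesssim|\beta|$ and
$$(a-\mu^2b)(\chi,v)=-(a_1-mb)(\phi_p,v).$$
This holds for all $v\in H_K$, since both sides vanish on $\operatorname{Ran}P$.

Take $q=E(\phi_p+\chi)$ and $\gamma=\mu+m/(2\mu)$, which is positive if $\beta_0$ is small. By (5) and (6),
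$$(a-\gamma^2b)(q,Ev)=(a_1-mb)(\chi,v)+\Big(a_2-\frac{m^2}{4\mu^2}b\Big)(\phi_p+\chi,v)=O(|\beta|^2)\|Ev\|_a.$$
Apply Lemma 4 with $f=e^{i\beta\cdot y}S_p$ and $\rho\lesssim|\beta|^2$, and use (7). With $p(\tau)=e^{i\tau M(\beta)/(2\mu)}p$, this gives
$$\big\|U_\beta(\tau)[e^{i\beta\cdot y}S_p]-e^{i\mu\tau}e^{i\beta\cdot y}S_{p(\tau)}\big\|\lesssim\Big(\sqrt\delta+\frac{|\beta|}{\sqrt\delta}+|\beta|^2\tau\Big)|p|. \tag{10}$$
By linearity, (10) holds for all $p\in\mathbb C^2$. For $|\beta|>\beta_0$ it follows from (8) and $|p(\tau)|=|p|$.

Define $V$ by $2i\omega\,\partial_t\hat V=-\delta M(\xi)\hat V$ and $V(\cdot,0)=F$. Equivalently, $\hat V(\xi,t)=e^{i\tau M(\varepsilon\xi)/(2\mu)}\hat F(\xi)$. Since $|\varepsilon\xi|^2\tau=t\varepsilon\sqrt\delta\,|\xi|^2$, formulas (9) and (10) and Lemma 6 give the bound in Theorem 2. It remains to identify the equation for $V$.

**Step 2: the equation is $(\mathrm D_-)$.** Put
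$$\mathbf j(u,v)=\int_Y\sigma^{-1}(\bar v\nabla u-u\nabla\bar v)\in\mathbb C^2.$$
The function $h=\beta\cdot(y-\theta)$ is real, smooth and periodic. For $u,v\in\operatorname{Ran}P$, the eigenvalue equation gives
$$0=a(u,hv)-a(hu,v)=\int_Y\sigma^{-1}(\beta-g)\cdot(\bar v\nabla u-u\nabla\bar v).$$
Thus $a_1(u,v)=-i\beta\cdot\mathbf j(u,v)$ on $\operatorname{Ran}P$.

A change of variables gives $\mathbf j(Tu,Tv)=R^\top\mathbf j(u,v)$. By (4), each $\mathbf j(\phi_k,\phi_k)$ is fixed by $R^\top$ and so vanishes. Likewise, $\mathbf j(\phi_2,\phi_1)$ lies in the eigenspace of $R^\top$ for $\bar\zeta^2=\zeta$. Since $R^\top$ is the anticlockwise rotation by $2\pi/3$, this eigenspace is spanned by $(1,-i)$. Define $d$ by
$$\frac\delta n\,\mathbf j(\phi_2,\phi_1)=d\,(1,-i). \tag{11}$$
Then
$$-\delta M(\xi)=\begin{pmatrix}0&id(\xi_1-i\xi_2)\\-i\bar d(\xi_1+i\xi_2)&0\end{pmatrix},$$
which is the symbol of the matrix in $(\mathrm D_-)$.

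**Step 3: the coefficient satisfies (2).** For small $\beta$, put $z_j=ES_j-S_j^{K+\beta}$, which vanishes on $D$. By harmonicity, $z_j$ is $a$-orthogonal to both $S_k^{K+\beta}$, and $E^{-1}z_j$ is $a$-orthogonal to $S_j$. Hence
$$\|z_j\|_a^2=a(ES_j,z_j)=(a_1+a_2)(S_j,E^{-1}z_j)\lesssim|\beta|\,\|z_j\|_a.$$
It follows that
$$C_{12}(K+\beta)=a(ES_2,ES_1)-a(z_2,z_1)=C_{12}(K)+a_1(S_2,S_1)+O(|\beta|^2).$$
As $a_1$ is linear in $\beta$, we get $a_1(S_2,S_1)=c$ for $\beta=(1,0)$. For this $\beta$, Lemma 3 and (6) give
$$-i\,n\,d/\delta=a_1(\phi_2,\phi_1)=c+O(\sqrt\delta).$$
Since $n=|D_1|+O(\sqrt\delta)$, this is (2). ∎

**Remark.** Under the full symmetry assumptions of [1], it is known that $c\neq0$ [2, Lemma 3.5]. The Dirac speed $|d|/(2\omega)$ is then comparable to $\sqrt\delta$. For $\varepsilon^2\ll\delta\ll1$, Theorem 2 therefore follows the envelope over any distance $o(1/\varepsilon)$. The fact that $c\ne0$ is not used in any proof above.
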